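\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\cir}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hilh}{\mathcal{H}}
\newcommand{\uh}{\mathcal{U}(\hilh)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mn}[1]{\|#1\|_{\mathfrak m}}

\begin{document}

\title[Higher order $\Sp^p$-differentiability for unitaries]{Higher order $\Sp^{p}$-differentiability for unitaries: A short proof from triangular truncation}
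\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1<p<\infty$. Chattopadhyay, Coine, Giri and Pradhan showed that a function on the unit circle is $n$ times continuously Fr\'echet $\Sp^p$-differentiable at every unitary operator exactly when it is of class $C^n$. They also computed its derivatives and Taylor remainders along paths of unitaries. Their proof quotes a deep multilinear estimate of Potapov--Skripka--Sukochev type. We give a short proof that assumes neither this estimate nor the Potapov--Sukochev theorem on Lipschitz functions, and starts instead from the boundedness of triangular truncation. A first order divided difference is a product of two averages of triangular truncations. Each higher order follows from the preceding one by cutting the spectrum at a median of one of the operator arguments.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

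How much of the smoothness of a scalar function $f$ passes to the operator function $U\mapsto f(U)$ is a question that goes back to Daletskii and Krein \cite{DaKr56}. In the Schatten norms with exponent $1<p<\infty$, no smoothness is lost. This note gives an elementary proof of that fact for unitary operators.

Let $\hilh\neq\{0\}$ be a separable complex Hilbert space and $\uh$ its unitary group. We write $\Sp^p=\Sp^p(\hilh)$ for the Schatten class, $\|\cdot\|_p$ for its norm and $\|\cdot\|$ for the operator norm. An exponent $p\in(1,\infty)$ is fixed throughout.

Higher order $\Sp^p$-differentiability for self-adjoint operators is due to Le Merdy and Skripka \cite{LeSk20}. For unitaries, higher derivatives in the operator norm were obtained under a Besov condition on $f$ in \cite{Pe06,PoSkSu16}. Chattopadhyay, Coine, Giri and Pradhan \cite{CCGP} then proved that $C^n(\cir)$ is exactly the class of $n$ times continuously Fr\'echet $\Sp^p$-differentiable functions. Their argument rests on the inequality
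\begin{equation}\label{Holder}
\big\|[\Gamma^{U_0,\ldots,U_n}(f^{[n]})](X_1,\ldots,X_n)\big\|_p\le c\,\|f^{(n)}\|_\infty\prod_{j=1}^n\|X_j\|_{p_j},
\qquad \sum_{j=1}^n\frac1{p_j}=\frac1p,
\end{equation}
for multiple operator integrals, where $1<p_j<\infty$. For trigonometric polynomials they quote it from \cite{Sk17}.

This inequality is the hard part. On the real line, the case $n=1$ is the theorem of Potapov and Sukochev \cite{PoSu11}, and the general case is the key estimate in the solution of Koplienko's conjecture by Potapov, Skripka and Sukochev \cite{PoSkSu13}. A recent proof by Caspers and Reimann \cite{CaRe25} combines an iterated decomposition of $f^{[n]}$, a partition of unity adapted to that decomposition, Fourier expansions of homogeneous symbols, and the H\"ormander--Mikhlin--Schur multiplier theorem \cite{CGPT}. Mei \cite{Mei26} has simplified the one-dimensional case of the last theorem, with a proof that uses noncommutative BMO interpolation.

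\smallskip

\noindent{\bf Results, novelty, and method:} We reprove the main theorems of \cite{CCGP}, namely Theorem 3.3 with its converse and Theorem 3.5, under the same hypotheses. They appear below as Theorems \ref{Frechet} and \ref{Paths}. These theorems only need a bound with $\|X_j\|_p$ in place of $\|X_j\|_{p_j}$ in \eqref{Holder}. We prove this bound (Theorem \ref{Bound}) directly, from three observations.
\begin{enumerate}[(1)]
\item The divided difference of a Lipschitz function is a product of two averages of symbols $\sgn(u(z)-u(w))$, after splitting the function into real and imaginary parts. Each such symbol gives a triangular truncation. This settles $n=1$.
\item When one variable of $f^{[n]}$ lies in an arc and the next lies outside it, inserting an endpoint of the arc as a new node lowers the order to $n-1$.
\item It remains to treat the part in which all variables lie in the same arc. If the spectrum is cut at a median of $X_n$, this part contributes at most $2^{-1/p}$ times the norm being estimated, and can be absorbed.
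\end{enumerate}
No Fourier multiplier theorem, transference principle or passage from the line to the circle is used. Step (3) exploits the freedom in the exponents, and we do not reprove \eqref{Holder} itself for $n\ge2$; see Remark \ref{Scope}.

Several ingredients have precedents. The statement of Lemma \ref{FirstOrder} is known \cite{PoSu11,KPSS}, and Davies \cite{Da88} had earlier derived the case of the absolute value from triangular truncation. The averaging in (1) is a version of the method of rotations \cite{CaZy56}. The node insertion identity in (2) is classical and is also central to \cite{PoSkSu13,CaRe25}. Caspers, Sukochev and Zanin \cite{CSZ} use it with the fixed node $0$ to lower the order for generalized absolute value functions. Caspers and Huisman \cite{CaHu25} split a divided difference into terms of lower order and a block diagonal part, which they estimate by wavelets under a Besov condition. Cutting the spectrum according to the mass of the perturbation is an idea of Nazarov and Peller \cite{NaPe09}, and the gain in (3) resembles the one in the Christ--Kiselev lemma \cite{ChKi01}. To our knowledge, the proof in (1) and the combination of (2) with (3) are new. The passage from the bound to differentiability is a shortened form of the scheme of \cite{LeSk20,CCGP}.

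Section \ref{Sec2} treats multiple operator integrals, with the background in Subsection \ref{Subsec1}, the bound in Subsection \ref{Subsec2} and the perturbation formula in Subsection \ref{Subsec3}. Section \ref{Sec3} contains the statements of the main results, one auxiliary lemma, and the proofs.

\section{Multiple operator integration}\label{Sec2}

\subsection{Operator integrals and divided differences}\label{Subsec1}\hfill\\

Let $\B_n(\Sp^p)$ be the Banach space of bounded complex $n$-linear maps $(\Sp^p)^n\to\Sp^p$. The symbol $(U)^k$ stands for the list $U,\ldots,U$ of length $k$, and a hat marks an omitted entry.

Given $U_0,\ldots,U_n\in\uh$ and $\psi\in C(\cir^{n+1})$, let $\Gamma^{U_0,\ldots,U_n}(\psi)\in\B_n(\Sp^2)$ be the multiple operator integral of \cite{CoLeSu21}, as used in \cite{CCGP}. We need only the properties that define it on continuous symbols: it is linear in $\psi$, its norm in $\B_n(\Sp^2)$ is at most $\|\psi\|_\infty$, and
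\begin{equation}\label{Monomial}
\big[\Gamma^{U_0,\ldots,U_n}(z_0^{k_0}\cdots z_n^{k_n})\big](X_1,\ldots,X_n)=U_0^{k_0}X_1U_1^{k_1}\cdots X_nU_n^{k_n},\qquad k_j\in\mathbb Z.
\end{equation}
If its restriction to $(\Sp^2\cap\Sp^p)^n$ extends to an element of $\B_n(\Sp^p)$, the extension keeps the same name. For a trigonometric polynomial $\psi$, formula \eqref{Monomial} makes sense for all bounded $X_j$. It then defines an element of $\B_n(\Sp^p)$ that depends continuously on $U_0,\ldots,U_n$ in the operator norm.

Derivatives on $\cir$ are taken with respect to $z\in\cir$. For $f\in C^n(\cir)$ and $m\le n$, the divided differences $f^{[m]}\in C(\cir^{m+1})$ are the symmetric functions determined by $f^{[0]}=f$ and
\begin{equation}\label{DivDiff}
(z-w)f^{[m]}(z,w,y)=f^{[m-1]}(z,y)-f^{[m-1]}(w,y),\qquad y\in\cir^{m-1}.
\end{equation}
On the diagonal, $f^{[m]}(z,\ldots,z)=f^{(m)}(z)/m!$. If $f$ is a trigonometric polynomial, then so are $f^{[m]}$ and $f_a:=f^{[1]}(\cdot,a)$ for $a\in\cir$, and $f_a^{[m-1]}=f^{[m]}(\cdot,a)$.

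\begin{lma}\label{Scalar}
Let $f$ be a trigonometric polynomial, $n\ge1$ and $a\in\cir$. Then
\[
\|f_a^{(n-1)}\|_\infty\le\tfrac\pi2\|f^{(n)}\|_\infty\qquad\text{and}\qquad\|f^{[n]}\|_\infty\le(\tfrac\pi2)^n\|f^{(n)}\|_\infty .
\]
\end{lma}

\begin{proof}
Differentiating $f(z)=f(a)+(z-a)f_a(z)$ $n$ times shows that $(z-a)^nf_a^{(n-1)}(z)$ has derivative $(z-a)^{n-1}f^{(n)}(z)$. Integrate along a shortest arc from $a$ to $z$. Its length is at most $\frac\pi2|z-a|$ and its points $w$ satisfy $|w-a|\le|z-a|$, which gives the first inequality. The second follows by iteration.
\end{proof}

Now fix a unitary $U=\sum_{z\in F}zE_z$ with finite spectrum $F$ and spectral projections $E_z$. For any $\psi:F^{n+1}\to\C$ put
\[
[\Gamma(\psi)](X_1,\ldots,X_n)=\sum_{z_0,\ldots,z_n\in F}\psi(z_0,\ldots,z_n)\,E_{z_0}X_1E_{z_1}\cdots X_nE_{z_n},
\]
and let $\mn{\psi}<\infty$ be the norm of this map in $\B_n(\Sp^p)$. For trigonometric polynomials, $\Gamma(\psi)=\Gamma^{(U)^{n+1}}(\psi)$ by \eqref{Monomial}. Two rules can be read off from the sum.
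\begin{enumerate}[(a)]
\item Multiplying $\psi$ by $\alpha(z_j)$ multiplies $\mn\psi$ by at most $\max|\alpha|$. Multiplying $\psi$ by $\beta(z_{j-1},z_j)$ multiplies $\mn\psi$ by at most $\mn\beta$, since it replaces $X_j$ by $[\Gamma(\beta)](X_j)$.
\item If $n\ge2$ and $\psi(z_0,\ldots,z_n)=\chi(z_0,\ldots,\widehat{z_j},\ldots,z_n)$, then $\mn\psi\le\mn\chi$. Indeed, for $0<j<n$ the sum equals $[\Gamma(\chi)](\ldots,X_jX_{j+1},\ldots)$. For $j=0$ or $j=n$, the factor $X_1$ or $X_n$ comes out of the sum. In each case use $\|XY\|_p\le\|X\|_p\|Y\|_p$.
\end{enumerate}

We also use two classical inequalities. The first is the pinching inequality: for mutually orthogonal projections $P_1,\ldots,P_r$,
\begin{equation}\label{Pinching}
\sum_i\|P_iXP_i\|_p^p=\Big\|\sum_iP_iXP_i\Big\|_p^p\le\|X\|_p^p .
\end{equation}
The second is Macaev's theorem on triangular truncation (see \cite[Chapter III]{GoKr70}): there is a constant $\kappa_p$, depending only on $p$, such that
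\begin{equation}\label{Macaev}
\mn{\sgn(u(z)-u(w))}\le\kappa_p\qquad\text{for every }u:F\to\R,
\end{equation}
where $\sgn0=0$.

For completeness we recall the proof of \eqref{Macaev} by M.~Riesz's method. Group the $E_z$ by increasing values of $u$ into projections $P_1,\ldots,P_r$, and put $Y=-i\sum_{j,k}\sgn(j-k)P_jXP_k$. At the cost of a factor $4$, assume that $X=X^*$ and that all $P_jXP_j=0$. Then $Y=Y^*$ and $X+iY$ is strictly triangular. If $p$ is an even integer, it follows that $\Tr(X+iY)^p=0$. Expanding and using H\"older's inequality gives $2\|Y\|_p^p\le(\|X\|_p+\|Y\|_p)^p$, that is, $\|Y\|_p\le(2^{1/p}-1)^{-1}\|X\|_p$. Interpolation and duality give the other values of $p$.

\subsection{The $\Sp^p$-bound}\label{Subsec2}\hfill\\

We keep the finite set $F$ and begin with the first order.

\begin{lma}\label{FirstOrder}
Let $G\subset F$ and let $h:G\to\C$ satisfy $|h(z)-h(w)|\le|z-w|$. Put $\beta(z,w)=\frac{h(z)-h(w)}{z-w}$ for distinct $z,w\in G$, and $\beta=0$ elsewhere on $F^2$. Then $\mn\beta\le4\kappa_p^2$.
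\end{lma}

\begin{proof}
It suffices to obtain the bound $2\kappa_p^2$ for real $h$. Let $\xi$ be the complex coordinate of a uniformly distributed point on the unit sphere of $\C\times\R$. Let $\zeta\in\C\setminus\{0\}$. By Archimedes' theorem, $\re(\xi\zeta)$ is uniformly distributed on $[-|\zeta|,|\zeta|]$. Hence, for real $\eta$ with $|\eta|\le|\zeta|$,
\[
\E\big[\sgn(\eta-\re(\xi\zeta))\big]=\frac{\eta}{|\zeta|},\qquad \E\big[\xi\sgn\re(\xi\zeta)\big]=\frac{|\zeta|}{2\zeta}.
\]
(A rotation reduces the second identity to $\zeta=1$, where the left side is $\E|\re\xi|=\frac12$.) Take $\zeta=z-w$ and $\eta=h(z)-h(w)$, and multiply the two identities. With $v_\xi(z)=\re(\xi z)$ and $u_\xi=h-v_\xi$, we get
\begin{equation}\label{Average}
\beta(z,w)=2\,\E\big[\sgn(u_\xi(z)-u_\xi(w))\big]\;\E\big[\xi\sgn(v_\xi(z)-v_\xi(w))\big],\qquad z,w\in G,
\end{equation}
both sides being zero if $z=w$. Extend $h$ by zero to $F$. By \eqref{Macaev}, each of the two averages is a symbol on $F^2$ of norm at most $\kappa_p$. Multiply by $\one_G(z)\one_G(w)$ and apply rule (a).
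\end{proof}

\begin{thm}\label{Bound}
For every $n\in\N$ there is a constant $c_{p,n}$, depending only on $p$ and $n$, with the following property. If $f\in C^n(\cir)$ and $U_0,\ldots,U_n\in\uh$, then $\Gamma^{U_0,\ldots,U_n}(f^{[n]})\in\B_n(\Sp^p)$ and
\begin{equation}\label{MainBound}
\big\|\Gamma^{U_0,\ldots,U_n}(f^{[n]})\big\|_{\B_n(\Sp^p)}\le c_{p,n}\|f^{(n)}\|_\infty .
\end{equation}
\end{thm}

\begin{proof}
We first show by induction on $n$ that $\mn{f^{[n]}}\le c_{p,n}$ for every trigonometric polynomial $f$ with $\|f^{(n)}\|_\infty\le1$ and every unitary with finite spectrum $F$.

Let $n=1$. By Lemma \ref{Scalar}, $f$ is $\frac\pi2$-Lipschitz, so Lemma \ref{FirstOrder} bounds the part of $f^{[1]}$ off the diagonal. The remaining symbol $f'(z)\one_{\{z=w\}}$ has norm at most $1$ by \eqref{Pinching} and rule (a). Thus $c_{p,1}=2\pi\kappa_p^2+1$ works.

Let $n\ge2$. List the points of $F$ counterclockwise as $\lambda_1,\ldots,\lambda_N$. Call a subset of $F$ an \emph{interval} if it is empty or of the form $\{\lambda_k,\lambda_{k+1},\ldots,\lambda_l\}$. For an interval $I$ put $E_I=\sum_{z\in I}E_z$ and $X^I=E_IXE_I$. Fix $X_1,\ldots,X_n$ in the unit ball of $\Sp^p$ and set
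\[
M=\mn{f^{[n]}},\qquad Z_I=[\Gamma(f^{[n]})](X_1^I,\ldots,X_n^I).
\]
We have to estimate $Z_F$. Note that $Z_I=E_IZ_IE_I$.

\smallskip
\noindent\emph{Step 1: leaving an interval.} Put $b=\pi(1+8\kappa_p^2)c_{p,n-1}$. We claim that for every interval $I$,
\begin{equation}\label{Exit}
\|E_IZ_F-Z_I\|_p\le nb .
\end{equation}
The operator $E_IZ_F-Z_I$ is the value at $(X_1,\ldots,X_n)$ of the operator integral whose symbol is $f^{[n]}$ times
\[
\one_I(z_0)-\prod_{j=0}^n\one_I(z_j)=\sum_{j=1}^n\one_I(z_0)\cdots\one_I(z_{j-1})\one_{F\setminus I}(z_j).
\]
By rule (a), it is enough to show that $\mn{f^{[n]}\one_I(z_{j-1})\one_{F\setminus I}(z_j)}\le b$ for each $j$.

We may assume that $I\ne\emptyset$. The distance from a point of $F\setminus I$ to $I$ is attained at one of the two ends of $I$. Hence $F\setminus I$ is a disjoint union of two sets $J$, for each of which there is an end $a$ of $I$ with
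\[
|w-a|\le|w-z|,\qquad z\in I,\ w\in J.
\]
Fix such $J$ and $a$. The function $h$ equal to $0$ on $I$ and to $w-a$ at $w\in J$ is $1$-Lipschitz on $I\cup J$. So Lemma \ref{FirstOrder} gives a symbol $\beta$ with $\mn\beta\le4\kappa_p^2$ and $\beta(z,w)=\frac{a-w}{z-w}$ on $I\times J$.

Write $z=z_{j-1}$ and $w=z_j$, and let $y$ denote the other variables. By \eqref{DivDiff},
\[
(z-w)f^{[n]}(z,w,y)=(z-a)f^{[n]}(z,a,y)+(a-w)f^{[n]}(a,w,y).
\]
For $z\in I$ and $w\in J$ this reads
\[
f^{[n]}(z,w,y)=(1-\beta(z,w))\,f_a^{[n-1]}(z,y)+\beta(z,w)\,f_a^{[n-1]}(w,y).
\]
Rules (a) and (b), the induction hypothesis and Lemma \ref{Scalar} now give
\[
\mn{f^{[n]}\one_I(z_{j-1})\one_J(z_j)}\le(1+8\kappa_p^2)\,\mn{f_a^{[n-1]}}\le b/2 .
\]
Adding the contributions of the two sets $J$ proves \eqref{Exit}.

\smallskip
\noindent\emph{Step 2: cutting at a median.} Let $k\in\{1,\ldots,N\}$ be the largest index for which the interval $L=\{\lambda_i:i<k\}$ satisfies $\|X_n^L\|_p^p\le\frac12$. Put $K=\{\lambda_k\}$ and $R=\{\lambda_i:i>k\}$. Then $\|X_n^R\|_p^p\le\frac12$ as well: either $R$ is empty, or $\|X_n^{L\cup K}\|_p^p>\frac12$ and \eqref{Pinching} applies. Since $n\ge2$, two further uses of \eqref{Pinching} give
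\[
\|Z_L+Z_R\|_p^p=\|Z_L\|_p^p+\|Z_R\|_p^p\le\frac{M^p}{2}\big(\|X_1^L\|_p^p+\|X_1^R\|_p^p\big)\le\frac{M^p}{2}.
\]
Moreover, $Z_K=\frac1{n!}f^{(n)}(\lambda_k)X_1^K\cdots X_n^K$, so $\|Z_K\|_p\le1$. Summing \eqref{Exit} over $I=L,K,R$, we obtain
\[
\|Z_F\|_p\le2^{-1/p}M+1+3nb .
\]
The supremum of the left side over $X_1,\ldots,X_n$ is $M$, which is finite. Therefore
\[
M\le c_{p,n}:=\frac{1+3nb}{1-2^{-1/p}},
\]
and the induction is complete.

\smallskip
\noindent\emph{Step 3: approximation.} Let $f$ be a trigonometric polynomial. Every unitary is a norm limit of unitaries with finite spectrum, so \eqref{MainBound} holds whenever $U_0=\cdots=U_n$. For different unitaries, apply this case to $U_0\oplus\cdots\oplus U_n$ on $\hilh^{n+1}$, with $X_j$ placed in the matrix entry $(j-1,j)$. By \eqref{Monomial}, the entry $(0,n)$ of the result is $[\Gamma^{U_0,\ldots,U_n}(f^{[n]})](X_1,\ldots,X_n)$.

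Finally, let $f\in C^n(\cir)$. Its Fej\'er means $q_r$ converge to $f$ in $C^n(\cir)$. By Lemma \ref{Scalar}, $q_r^{[n]}$ converges uniformly. The limit equals $f^{[n]}$ at tuples of distinct points, hence everywhere. Thus $\Gamma^{U_0,\ldots,U_n}(q_r^{[n]})$ tends to $\Gamma^{U_0,\ldots,U_n}(f^{[n]})$ in $\B_n(\Sp^2)$. By the polynomial case it is also a Cauchy sequence in $\B_n(\Sp^p)$, with a limit of norm at most $c_{p,n}\|f^{(n)}\|_\infty$. The two limits agree on $(\Sp^2\cap\Sp^p)^n$, which proves the theorem.
\end{proof}

\subsection{Continuity and the perturbation formula}\label{Subsec3}\hfill\\

For a fixed $f\in C^n(\cir)$ and $1\le m\le n$ we abbreviate
\[
T^{U_0,\ldots,U_m}=\Gamma^{U_0,\ldots,U_m}(f^{[m]})\in\B_m(\Sp^p),\qquad T_m(U)=T^{(U)^{m+1}}.
\]
For $m=0$ we set $T^U=T_0(U)=f(U)$, with an empty list of arguments.

\begin{ppsn}\label{Perturbation}
Let $f\in C^n(\cir)$.
\begin{enumerate}[{\normalfont(i)}]
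\item For $1\le m\le n$, the map $(U_0,\ldots,U_m)\mapsto T^{U_0,\ldots,U_m}$ is continuous from $\uh^{m+1}$, with the operator norm, to $\B_m(\Sp^p)$.
\item Let $0\le j\le m<n$, and let $U_0,\ldots,U_{m+1}\in\uh$ satisfy $U_j-U_{j+1}\in\Sp^p$. Then, for $X_1,\ldots,X_m\in\Sp^p$,
\begin{multline*}
\big[T^{U_0,\ldots,\widehat{U_{j+1}},\ldots,U_{m+1}}-T^{U_0,\ldots,\widehat{U_j},\ldots,U_{m+1}}\big](X_1,\ldots,X_m)\\
=T^{U_0,\ldots,U_{m+1}}(X_1,\ldots,X_j,U_j-U_{j+1},X_{j+1},\ldots,X_m).
\end{multline*}
\end{enumerate}
\end{ppsn}

\begin{proof}
Suppose first that $f$ is a trigonometric polynomial. Then (i) follows from \eqref{Monomial}. By the same formula, the right side of (ii) equals
\[
\big[\Gamma^{U_0,\ldots,U_{m+1}}\big((z_j-z_{j+1})f^{[m+1]}\big)\big](X_1,\ldots,X_j,\mathrm{Id},X_{j+1},\ldots,X_m),
\]
and this is the left side by \eqref{DivDiff}. For general $f$, Theorem \ref{Bound} shows that the operator integrals of the Fej\'er means converge to those of $f$ uniformly in the unitaries. For $m=0$ we also have $q_r(U)\to f(U)$ in the operator norm. Both assertions therefore pass to the limit.
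\end{proof}

\section{Differentiability in $\Sp^p$, $1<p<\infty$}\label{Sec3}

\subsection{Statements of the main results}\label{Subsec4}\hfill\\

The following is the notion of differentiability used in \cite{CCGP}, required at every point of $\uh$.

\begin{dfn}\label{DefFrechet}
Let $f\in C(\cir)$ and put $D^0f(U)=f(U)$. We call $f$ $n$ times continuously Fr\'echet $\Sp^p$-differentiable on $\uh$ if there are maps $D^kf:\uh\to\B_k(\Sp^p)$, $1\le k\le n$, with the following properties. For each $U\in\uh$, as $V\in\uh$ and $\|V-U\|_p\to0$, we have $D^nf(V)\to D^nf(U)$ in $\B_n(\Sp^p)$ and, for $1\le k\le n$,
\begin{multline}\label{FrechetCondition}
\big\|[D^{k-1}f(V)-D^{k-1}f(U)](X_1,\ldots,X_{k-1})-D^kf(U)(X_1,\ldots,X_{k-1},V-U)\big\|_p\\
=o(\|V-U\|_p),
\end{multline}
uniformly over $X_1,\ldots,X_{k-1}$ in the unit ball of $\Sp^p$.
\end{dfn}

The derivatives are unique. Indeed, taking $V=e^{isA}U$ with $A=A^*\in\Sp^p$ and $s\to0$ determines $D^kf(U)$ when its last argument is $iAU$, and these operators span $\Sp^p$ over $\C$.

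\begin{thm}[{\cite[Theorem 3.3 and Remark 3.4]{CCGP}}]\label{Frechet}
Let $1<p<\infty$ and $n\in\N$. A function $f\in C(\cir)$ is $n$ times continuously Fr\'echet $\Sp^p$-differentiable on $\uh$ if and only if $f\in C^n(\cir)$. In that case, for $1\le k\le n$,
\begin{equation}\label{FrechetFormula}
D^kf(U)(X_1,\ldots,X_k)=\sum_{\sigma\in\Sym_k}\big[\Gamma^{(U)^{k+1}}(f^{[k]})\big](X_{\sigma(1)},\ldots,X_{\sigma(k)}),
\end{equation}
where $\Sym_k$ is the symmetric group.
\end{thm}

The second theorem concerns G\^ateaux derivatives, that is, derivatives along paths. We write $\sum_{|l|=k}$ for the sum over all $m\ge1$ and all tuples $l=(l_1,\ldots,l_m)$ of positive integers with $l_1+\cdots+l_m=k$.

\begin{thm}[{\cite[Theorem 3.5]{CCGP}}]\label{Paths}
Let $1<p<\infty$, $n\in\N$ and $f\in C^n(\cir)$. Let $U:\R\to\uh$ be a path for which $\tilde U(t)=U(t)-U(0)$ is an $n$ times differentiable function from $\R$ to $\Sp^p$. Put $\varphi(t)=f(U(t))-f(U(0))$.
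\begin{enumerate}[{\normalfont(i)}]
\item The function $\varphi$ is $n$ times differentiable from $\R$ to $\Sp^p$, and for $1\le k\le n$,
\begin{equation}\label{PathFormula}
\varphi^{(k)}(t)=\sum_{|l|=k}\frac{k!}{l_1!\cdots l_m!}\big[\Gamma^{(U(t))^{m+1}}(f^{[m]})\big]\big(\tilde U^{(l_1)}(t),\ldots,\tilde U^{(l_m)}(t)\big).
\end{equation}
If $\tilde U^{(n)}$ is continuous, then so is $\varphi^{(n)}$.
\item Put $\rho_j(t)=\tilde U(t)-\sum_{k=1}^{j-1}\frac1{k!}\tilde U^{(k)}(0)$. Then, for every $t\in\R$,
\begin{multline}\label{TaylorFormula}
\varphi(t)-\sum_{k=1}^{n-1}\frac{\varphi^{(k)}(0)}{k!}\\
=\sum_{|l|=n}\big[\Gamma^{U(t),(U(0))^m}(f^{[m]})\big]\Big(\rho_{l_1}(t),\frac{\tilde U^{(l_2)}(0)}{l_2!},\ldots,\frac{\tilde U^{(l_m)}(0)}{l_m!}\Big).
\end{multline}
\end{enumerate}
\end{thm}

The remainders in (ii) are normalized as in \cite{CCGP}. The version with the powers $t^k$ follows by applying (ii) at $s=1$ to the path $s\mapsto U(st)$.

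\begin{rmrk}\label{Scope}\normalfont
For $U(t)=e^{itA}U$ with $A=A^*\in\Sp^p$, we have $\tilde U^{(j)}(t)=(iA)^jU(t)$. Theorems \ref{Paths} and \ref{Bound} then give the two formulas of \cite[Corollary 3.6]{CCGP} and its bound $\|\varphi^{(n)}(t)\|_p\le\tilde c_{p,n}\sum_{m=1}^n\|f^{(m)}\|_\infty\|A\|_p^n$. That corollary also recovers an earlier estimate of the remainder in $\Sp^{p/n}$ for $1<n<p$, due to \cite{PSST}. This application uses \eqref{Holder} and is not reproved here. It plays no part in Theorems \ref{Frechet} and \ref{Paths}.
\end{rmrk}

\subsection{An auxiliary lemma}\label{Subsec5}\hfill\\

Both theorems follow from one rule: the derivative of $T_m$ is obtained by inserting the increment in each slot of $T_{m+1}$.

\begin{lma}\label{Insertion}
Let $f\in C^n(\cir)$, $0\le m<n$ and $U\in\uh$. As $V\in\uh$ and $\|V-U\|_p\to0$,
\begin{multline*}
[T_m(V)-T_m(U)](X_1,\ldots,X_m)\\
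=\sum_{j=0}^mT_{m+1}(U)(X_1,\ldots,X_j,V-U,X_{j+1},\ldots,X_m)+o(\|V-U\|_p)
\end{multline*}
in $\Sp^p$, uniformly over $X_1,\ldots,X_m$ in the unit ball of $\Sp^p$.
\end{lma}

\begin{proof}
Replace the copies of $U$ by $V$ one at a time. By Proposition \ref{Perturbation}(ii), the left side equals
\[
\sum_{j=0}^mT^{(V)^{j+1},(U)^{m+1-j}}(X_1,\ldots,X_j,V-U,X_{j+1},\ldots,X_m).
\]
Since $\|V-U\|\le\|V-U\|_p$, Proposition \ref{Perturbation}(i) shows that each $T^{(V)^{j+1},(U)^{m+1-j}}$ tends to $T_{m+1}(U)$ in $\B_{m+1}(\Sp^p)$.
\end{proof}

\subsection{Proofs of the main results}\label{Subsec6}\hfill

\begin{proof}[Proof of Theorem \ref{Frechet}]
Let $f\in C^n(\cir)$ and define $D^kf$ by \eqref{FrechetFormula}. By Theorem \ref{Bound} and Proposition \ref{Perturbation}(i), this is a continuous map into $\B_k(\Sp^p)$. Each ordering of $X_1,\ldots,X_{k-1},V-U$ arises exactly once by inserting $V-U$ into an ordering of $X_1,\ldots,X_{k-1}$. Hence Lemma \ref{Insertion} with $m=k-1$, summed over $\Sym_{k-1}$, is \eqref{FrechetCondition}.

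Conversely, let $f$ satisfy Definition \ref{DefFrechet}. Take a rank one orthogonal projection $P$ and put
\[
U_z=zP+(\mathrm{Id}-P),\qquad g_k(z)=\Tr\big(P\,D^kf(U_z)(P,\ldots,P)\big),\qquad z\in\cir,\ 0\le k\le n .
\]
Then $g_0=f$ and $U_w-U_z=(w-z)P$. So \eqref{FrechetCondition} gives
\[
g_{k-1}(w)-g_{k-1}(z)=(w-z)g_k(z)+o(|w-z|),\qquad 1\le k\le n.
\]
Thus $f^{(n)}$ exists and equals $g_n$, which is continuous because $D^nf$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Paths}]
(i) Put $A_j(t)=\tilde U^{(j)}(t)/j!$ and
\[
\Phi_k(t)=\sum_{|l|=k}T_m(U(t))(A_{l_1}(t),\ldots,A_{l_m}(t)),\qquad1\le k\le n .
\]
Formula \eqref{PathFormula} says that $\varphi^{(k)}=k!\,\Phi_k$. The cases $m=0$ of Proposition \ref{Perturbation}(ii) and Lemma \ref{Insertion} show that $\varphi$ takes values in $\Sp^p$ and that $\varphi'=\Phi_1$. It remains to check that $\Phi_k'=(k+1)\Phi_{k+1}$ for $1\le k<n$.

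For $1\le m\le k$, Lemma \ref{Insertion} shows that $t\mapsto T_m(U(t))$ is differentiable in $\B_m(\Sp^p)$. Its derivative is obtained by inserting $A_1(t)$ in each slot of $T_{m+1}(U(t))$ and summing. Also $A_{j-1}'=jA_j$ for $2\le j\le n$. Apply the product rule to $\Phi_k$, and consider the term indexed by a tuple $l$ with $|l|=k+1$. It arises once for each position $i$. If $l_i\ge2$, it comes from differentiating $A_{l_i-1}$ in that position. If $l_i=1$, it comes from inserting $A_1$ there. In both cases the coefficient is $l_i$, so the total coefficient is $\sum_il_i=k+1$, as required.

If $\tilde U^{(n)}$ is continuous, then so is $\Phi_n$, by Proposition \ref{Perturbation}(i).

\smallskip
(ii) Fix $t$ and write $V=U(t)$, $W=U(0)$, $A_j=A_j(0)$ and $\rho_j=\rho_j(t)$. Then $\rho_1=V-W$ and $\rho_j=\rho_{j+1}+A_j$. Put
\[
S_k=\sum_{|l|=k}T^{V,(W)^m}(\rho_{l_1},A_{l_2},\ldots,A_{l_m}),\qquad1\le k\le n .
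\]
Proposition \ref{Perturbation}(ii) gives $S_1=\varphi(t)$. For $k<n$, the same proposition with $j=0$ shows that the term of $S_k$ indexed by $l$ equals
\[
T^{V,(W)^m}(\rho_{l_1+1},A_{l_2},\ldots,A_{l_m})+T^{V,(W)^{m+1}}(\rho_1,A_{l_1},\ldots,A_{l_m})+T_m(W)(A_{l_1},\ldots,A_{l_m}).
\]
Sum over $|l|=k$. The first summands give the terms of $S_{k+1}$ whose first index is at least $2$, and the second give those whose first index is $1$. The third add up to $\Phi_k(0)$. Hence $S_{k+1}=S_k-\varphi^{(k)}(0)/k!$, and \eqref{TaylorFormula} follows.
\end{proof}

\end{document}
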